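# The theorems of Nagata and Freudenburg without finite generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freudenburg proved that an affine $k$-subalgebra $R$ of $K[s]$, not contained in the field $K$, embeds in a polynomial ring $F[t]$ that is algebraic over it. Bao and Daigle extended this to affine subalgebras of $K\otimes_kA$, with $A$ geometrically integral. We remove the hypothesis that $R$ is affine from both theorems: it suffices that $\operatorname{trdeg}_kR<|\bar k|$. We also sharpen the Bao–Daigle bound on $\operatorname{trdeg}_kF$. If $\operatorname{trdeg}_kR$ is finite, and $k$ has characteristic zero or satisfies $[k:k^p]<\infty$, we show that $F(t)$ can be taken *finite* over $\operatorname{Frac}R$, although $\operatorname{Frac}R$ need not be finitely generated. Examples show that neither condition can be weakened, over any ground field.

## 1. Introduction

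Fix a field $k$ with algebraic closure $\bar k$, so that $|\bar k|=\max(|k|,\aleph_0)$. All rings and fields are commutative $k$-algebras, all subrings and subfields contain $k$, and all homomorphisms are $k$-linear. We say that $k$ has *finite imperfection* if $\operatorname{char}k=0$, or if $\operatorname{char}k=p$ and $[k:k^p]<\infty$. This includes all perfect fields and all finitely generated fields.

A $k$-algebra $A$ is *geometrically integral* if $A_K:=K\otimes_kA$ is a domain for every field $K$. We then write $K(A)=\operatorname{Frac}A_K$. The field $K$ is algebraically closed in $K(A)$.

An embedding of domains is *algebraic*, or *generically finite*, if the induced extension of fraction fields is algebraic, or finite.

### Known results

* **Nagata** ([N, Theorem 2]; see [O, Theorem 5.2]). If $K/k$ is finitely generated and $L\subset K(s)$ is a subfield with $L\not\subset K$, then $L$ has a finite extension of the form $F(t)$.
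* **Freudenburg** [F, Theorem 2.1]. If $R\subset K[s]$ is affine and $R\not\subset K$, then there is an algebraic embedding $R\to F[t]$ for some field $F$. The same paper considers non-affine $R$ in transcendence degree one, and asks for a Laurent polynomial analogue.
* **Bao and Daigle** [BD]. If $A$ is geometrically integral, $R\subset A_K$ is affine and $R\not\subset K$, then $R$ embeds in $A_F$ for a field $F$ with $\operatorname{trdeg}_kF<\operatorname{trdeg}_kR$.

The last theorem answers Freudenburg's question, and is the strongest generalization of his theorem known to me.

### New results

The first result concerns Freudenburg's setting.

**Theorem A.** *Let $K$ be a field and $R\subset K[s]$ any subalgebra with $R\not\subset K$. Put $n=\operatorname{trdeg}_kR$.*

1. *If $n<|\bar k|$, there are a field $F$ and an algebraic embedding $\psi:R\to F[t]$ with $\deg\psi(f)\le\deg f$ for all $f\in R$.*
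2. *If $n$ is finite, $\psi$ can be chosen with $\deg\psi(f)=\deg f$ for all $f\in R$.*
3. *If $n$ is finite and $k$ has finite imperfection, $\psi$ can be chosen both degree-preserving and generically finite.*

Thus Freudenburg's conclusion holds for every subalgebra of finite transcendence degree, over every field. Over $\mathbb C$ it also holds for every subalgebra of countable transcendence degree.

Part (1) is a case of the next theorem. There we fix a $k$-basis of $A$, and the *coefficients* of an element of $A_K$ are its coordinates in that basis.

**Theorem B.** *Let $A$ be geometrically integral, $K$ a field, and $L\subset K(A)$ a subfield. Put $n=\operatorname{trdeg}_kL$ and $r=\operatorname{trdeg}_KKL$, and assume $n<|\bar k|$. Then there are a field $F$ and an embedding $\pi:L\to F(A)$ such that:*

1. *$\pi(L\cap A_K)\subset A_F$, and coefficients that are zero remain zero;*
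2. *every element of $F$ is algebraic over $\pi(L)$;*
3. *$\operatorname{trdeg}_FF\pi(L)=r$; in particular, $\operatorname{trdeg}_kF=n-r$ if $n$ is finite.*

*If $n$ is finite, $k$ has finite imperfection and $\operatorname{Frac}A$ is finitely generated over $k$, one can also arrange that*

4. *$[F\pi(L):\pi(L)]<\infty$.*

For a subalgebra $R\subset A_K$, apply this to $L=\operatorname{Frac}R$. The condition $R\not\subset K$ means $r\ge1$. So Theorem B extends the Bao–Daigle theorem to non-affine rings, and replaces its bound $n-1$ by $n-r$.

If $r=\operatorname{trdeg}_kA<\infty$, then $\pi$ is algebraic, and it is generically finite when (4) holds. This applies whenever $A=k[s]$ or $A=k[s^{\pm1}]$ and $L\not\subset K$.

The finiteness assertions rest on the following theorem about fields.

**Theorem C.** *Let $k$ have finite imperfection. Let $M/K$ be a finitely generated field extension with $K$ algebraically closed in $M$. Then every subfield $L\subset M$ with $\operatorname{trdeg}_kL<\infty$ is finitely generated over $L\cap K$.*

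This is classical when $L\supset K$. Here $L$ need not contain $K$, and $K/k$ is arbitrary.

The hypotheses of Theorem A(1) and A(3) are sharp.

**Theorem D.** *In each of the following cases there are a field $K$ and an algebra $R$, with $k[s]\subset R\subset K[s]$, having the stated properties.*

1. *The field $k$ is arbitrary, $\operatorname{trdeg}_kR=|\bar k|$, and no embedding $\psi:R\to F[t]$ with $\deg\psi(f)\le\deg f$ for all $f$ is algebraic.*
2. *The field $k$ is arbitrary, $\operatorname{trdeg}_kR=\aleph_0$, and $\operatorname{Frac}R$ has no finite extension of the form $F(t)$.*
3. *The field $k$ is any field of characteristic $p$ with $[k:k^p]=\infty$, $\operatorname{trdeg}_kR=1$, and $\operatorname{Frac}R$ has no finite extension of the form $F(t)$.*

Theorems A, B and D give the exact range of validity of Nagata's conclusion, for rings and for fields.

**Corollary.** *For a field $k$ and a cardinal $n\ge1$, the following are equivalent.*

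* *For every field $K$, every subalgebra $R\subset K[s]$ with $R\not\subset K$ and $\operatorname{trdeg}_kR\le n$ has a generically finite embedding in some $F[t]$.*
* *For every field $K$, every subfield $L\subset K(s)$ with $L\not\subset K$ and $\operatorname{trdeg}_kL\le n$ has a finite extension of the form $F(t)$.*
* *The cardinal $n$ is finite and $k$ has finite imperfection.*

One question is left open. Theorem D(1) uses the degree condition. I do not know whether an algebraic embedding that is allowed to raise degrees always exists when $\operatorname{trdeg}_kR\ge|\bar k|$.

## 2. Specializing coefficients

The use of valuations in this subject is classical; see [N, O]. We use the extension theorem for places in the following form [L2, Chapter VII, §3].

> If $S$ is a subring of a field $K$ and $\mathfrak p\subset S$ is prime, there is a valuation ring $V\supset S$ of $K$ whose maximal ideal meets $S$ in $\mathfrak p$ and whose residue field is algebraic over $\operatorname{Frac}(S/\mathfrak p)$.

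### 2.1. Gauss extensions

Let $A$ be geometrically integral, with basis $(e_i)$. Let $v$ be a valuation of $K$ that is trivial on $k$, with ring $V$ and residue field $F$. On $A_K$ put
$$w\Big(\sum c_ie_i\Big)=\min_i v(c_i).$$
Every nonzero element is a scalar multiple of one of value $0$, and $A_F$ is a domain. Hence $w(fg)=w(f)+w(g)$. So $w$ extends to a valuation of $K(A)$, the *Gauss extension* of $v$, whose residue field is $F(A)$.

Write $\pi:\mathcal O_w\to F(A)$ for the residue map. We have $\mathcal O_w\cap A_K=V\otimes_kA$, and on this ring $\pi$ is reduction of coefficients.

The next observation replaces finite generation.

**Lemma 2.1.** *Let $X$ be a transcendence basis over $k$ of a subfield $L\subset K(A)$. Suppose $w(f)=0$ for all nonzero $f\in k[X]$. Then $\pi$ is defined and injective on $L$, and $L\cap A_K\subset V\otimes_kA$.*

*Proof.* The valuation $w$ is trivial on $k(X)$, hence on its algebraic extension $L$. ∎

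### 2.2. Choosing the valuation

Call a set *small* if its cardinality is less than $|\bar k|$. A union of a small family of finite sets is small. So is the set of finite subsets of a small set.

The following is a variant of Lang's infinite-dimensional Nullstellensatz [L1].

**Lemma 2.2.** *Let $D$ be a domain generated over $k$ by a small set. Let $U\sqcup B\subset D$ be a transcendence basis, and let $\Sigma\subset D\setminus\{0\}$ be small. There is a homomorphism $\theta:D\to\overline{k(U)}$ that fixes $U$, maps $B$ into $\bar k$, and vanishes at no element of $\Sigma$.*

*Proof.* After adjoining the inverses of the elements of $\Sigma$, we may ignore $\Sigma$. For each member of a small generating set of $D$, choose a nontrivial equation over $k[U,B]$. Let $\mathcal H$ be the small set of their leading coefficients.

Well-order $B$ and assign values in $\bar k$ to its elements one at a time, keeping every $h\in\mathcal H$ a nonzero polynomial in the remaining variables. At each step, each $h$ excludes only finitely many values, so a value is available. Nothing fails at a limit step, because each $h$ involves finitely many variables.

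We obtain a homomorphism $k[U,B][\mathcal H^{-1}]\to\overline{k(U)}$. It extends to the integral extension $D[\mathcal H^{-1}]$. ∎

**Proposition 2.3.** *Let $X\subset K(A)$ be small and algebraically independent over $k$, and let $\Sigma\subset K(A)^\times$ be small. There is a valuation $v$ of $K$, trivial on $k$, such that:*

* *its Gauss extension $w$ vanishes on $\Sigma$ and on $k[X]\setminus\{0\}$;*
* *every element of its residue field $F$ is algebraic over $k(\pi X)$.*

*Proof.* Write each element of $X\cup\Sigma$ as a quotient of elements of $A_K$. Let $\Gamma\subset K$ be the set of coefficients of these numerators and denominators, and let $A_0\subset A$ be generated by the basis vectors that occur. Put $S=k[\Gamma]$. Let $D\subset K(A)$ be obtained from $S\otimes_kA_0$ by inverting the denominators. Then $D$ contains $X\cup\Sigma$ and is generated by a small set.

Choose a transcendence basis $B\subset\Gamma$ of $k(X,\Gamma)$ over $k(X)$. Extend $X\sqcup B$ to a transcendence basis $X\sqcup B\sqcup Y\subset D$ of $D$. For each $\gamma\in\Gamma$ choose a nontrivial equation over $k[X,B]$, with leading coefficient $h_\gamma$. Lemma 2.2 gives
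$$\theta:D\to\overline{k(X,Y)}$$
that fixes $X$, maps $B$ into $\bar k$, and is nonzero on $\Sigma$ and on every $h_\gamma$.

Put $\mathfrak p=S\cap\ker\theta$. Choose a valuation ring $V\supset S$ of $K$ with centre $\mathfrak p$ and with residue field $F$ algebraic over $\operatorname{Frac}(S/\mathfrak p)$.

The kernel of $\pi$ on $S\otimes_kA_0$ is $\mathfrak p\otimes_kA_0$, which lies in $\ker\theta$. The inverted denominators are not in $\ker\theta$, so they are units of $\mathcal O_w$. Therefore
$$D\subset\mathcal O_w\qquad\text{and}\qquad\ker(\pi|_D)\subset\ker\theta.$$
In particular $w$ vanishes on $k[X]\setminus\{0\}$, on $\Sigma$, and on every $h_\gamma$.

Each $b\in B$ is algebraic over $k$ modulo $\mathfrak p$, so $\pi(b)$ is algebraic over $k$. Since $\pi(h_\gamma)\ne0$, reducing the equation of $\gamma$ shows that $\pi(\gamma)$ is algebraic over $k(\pi X)$. As $F$ is algebraic over $k(\pi\Gamma)$, the proof is complete. ∎

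### 2.3. Proof of Theorem B(1)–(3) and Theorem A(1)

Choose a transcendence basis $T\subset L$ of $KL/K$, and extend it to a transcendence basis $X$ of $L/k$. Both sets are small.

We define a small set $\Sigma$ as follows. For each finite $T'\subset T$, choose a finitely generated subalgebra $A'\subset A$ with $T'\subset K(A')$. Choose $Y'\subset A'$ so that $T'\sqcup Y'$ is a transcendence basis of $K(A')/K$. For each of the finitely many generators $z$ of $A'$, choose an equation
$$\sum_{j=0}^{d}h_j(T',Y')\,z^j=0,\qquad h_d(T',Y')\neq0,$$
where the $h_j$ are polynomials over $K$. Put $h_d(T',Y')$ and the nonzero coefficients of all the $h_j$ into $\Sigma$.

Apply Proposition 2.3 and Lemma 2.1. We get an embedding $\pi:L\to F(A)$ satisfying (1) and (2).

The displayed equations remain nontrivial after reduction, so $F(A')$ is algebraic over $F(\pi T',Y')$. Since
$$\operatorname{trdeg}_FF(A')=\operatorname{trdeg}_kA'=|T'|+|Y'|,$$
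the set $\pi T'$ is algebraically independent over $F$. Hence so is $\pi T$.

Conversely, a polynomial relation over $K$ among elements of $L$ can be scaled so that the least value of its coefficients is $0$. It then reduces to a nontrivial relation over $F$. So $\pi T$ is a transcendence basis of $F\pi(L)/F$. By (2) we have $\operatorname{trdeg}_kF\pi(L)=n$, and (3) follows.

For Theorem A(1), take $A=k[s]$ with its monomial basis and $L=\operatorname{Frac}R$. Then $r=1$, so $\pi$ is algebraic by (2) and (3). It does not raise degrees, by (1). ∎

### 2.4. Proof of Theorem A(2)

We combine Lemma 2.1 with Freudenburg's leading-coefficient argument [F, §2].

We may assume that $K$ is algebraically closed. After rescaling $s$, some $f_0\in R$ of degree $d_0>0$ is monic. Let $\kappa\subset K$ be the field generated over $k$ by the leading coefficients of all nonzero elements of $R$.

We claim that $\operatorname{trdeg}_k\kappa\le n-1$. Otherwise there are $f_1,\dots,f_n\in R$ with leading terms $c_is^{d_i}$, where $c_1,\dots,c_n$ are algebraically independent over $k$. Then $s^{d_0},c_1s^{d_1},\dots,c_ns^{d_n}$ are algebraically independent over $k$. But $f_0,\dots,f_n$ satisfy a nontrivial relation over $k$. Its top homogeneous part for the weights $d_0,\dots,d_n$ is a relation among the leading terms. This contradiction proves the claim.

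Choose a transcendence basis $X\subset R$. Let $S$ be the $\kappa$-algebra generated by the finitely many coefficients of the elements of $X$, and let $\mathfrak m\subset S$ be a maximal ideal. Then $S/\mathfrak m$ is finite over $\kappa$. Choose a valuation ring $V\supset S$ of $K$ with centre $\mathfrak m$ and with residue field $F$ algebraic over $\kappa$.

Every nonzero element of $k[X]$ lies in $V[s]$ and has leading coefficient in $\kappa^\times\subset V^\times$. By Lemma 2.1, $R\subset V[s]$, and reduction of coefficients is an embedding $R\to F[t]$. It preserves degrees, since all leading coefficients are units of $V$. It is algebraic, since $\operatorname{trdeg}_kF[t]\le n$. ∎

## 3. Proof of Theorem C

In this section $k$ has finite imperfection. Let $\Omega\supset M$ be an algebraically closed field of infinite transcendence degree over $k$. Let $\mathcal F$ be the set of subfields of $\Omega$ of finite transcendence degree over $k$.

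The plan is to show that there is a *smallest* algebraically closed field $H\in\mathcal F$ for which $LH/H$ is finitely generated, and then to descend from $H$ to $H\cap L$.

We use four standard facts. For (F1) and (F3), see [L2, Chapter VIII].

* **(F1)** A subextension of a finitely generated field extension is finitely generated.
* **(F2)** Every $P\in\mathcal F$ has finite imperfection. Indeed, $[P:P^p]$ is multiplied by $p$ in a simple transcendental extension, and does not increase in an algebraic extension.
* **(F3)** Let $H$ be algebraically closed, and let $P,Q$ be extensions of $H$ that are free (algebraically disjoint) over $H$. Then they are linearly disjoint over $H$, and $Q$ is algebraically closed in $PQ$.
* **(F4)** Say that a subspace of $Q^m$ is *defined over* a subfield $Q'\subset Q$ if it is spanned by vectors with entries in $Q'$. This holds exactly when its reduced row echelon basis has entries in $Q'$. So a subspace defined over each member of a family of subfields is defined over their intersection.

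For $P,Q\in\mathcal F$, write $P\preceq Q$ if $PQ/Q$ is finitely generated. By (F1), this means that $P\subset Q(a)$ for some finite tuple $a$ in $\Omega$. The relation is transitive. It is preserved by automorphisms of $\Omega$ and by taking the compositum with a fixed field. Write $P\sim Q$ if $P\preceq Q$ and $Q\preceq P$.

**Lemma 3.1.** *Let $P,H\in\mathcal F$, with $H$ algebraically closed and $P\preceq H$. Then $P\sim C$ for some subfield $C\subset H$.*

*Proof.* Write $P\subset H(a)$ with $a$ finite. Choose $H_0\subset H$, finitely generated over $k$, containing a transcendence basis of $H/k$ and the coefficients of generators of the ideal of relations of $a$ over $H$. Then $H$ and $H_0(a)$ are linearly disjoint over $H_0$.

Replacing $P$ by $PH_0(a)\sim P$, we may assume $H_0(a)\subset P$. Put $C=P\cap H$ and $N=C(a)$. Then $H$ is an algebraic closure of $C$, and
$$N\subset P\subset HN=H\otimes_CN.$$
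It suffices to prove $[P:N]<\infty$, for then $P\sim N\sim C$.

Let $C^s\subset H$ be the separable closure of $C$. By Galois theory, every field between $N$ and $C^sN$ has the form $C'N$ with $C\subset C'\subset C^s$. Since $P\cap H=C$, we get $P\cap C^sN=N$. This finishes the proof in characteristic zero.

In characteristic $p$, it shows that $P/N$ is purely inseparable. Put $P_j=\{x\in P:x^{p^j}\in N\}$. We claim that
$$P_j\subset C^{1/p^j}\otimes_CN.\tag{3.1}$$
Write $x\in P_j$ as $\sum c_i\nu_i$, with $c_i\in H$ and with $\nu_i\in N$ linearly independent over $C$, hence over $H$. Since $H$ is perfect, the $\nu_i^{p^j}$ are also linearly independent over $H$. So $\sum c_i^{p^j}\nu_i^{p^j}\in N$ forces $c_i^{p^j}\in C$ for all $i$. This proves (3.1). By (F2), each $P_j$ is therefore finite over $N$.

Suppose that $P\ne P_j$ for every $j$. Put $W=C^{1/p}$. A finite $C$-basis of $W$ identifies $W\otimes_CN$ with $N^m$. Let $U_j$ be the $N$-span of
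$$\{x^{p^j}:x\in P_{j+1}\}.$$
These spaces have three properties.

* By (3.1), $U_j$ is a subspace of $W\otimes_CN=N^m$ defined over $CN^{p^j}$.
* We have $U_{j+1}\subset U_j\subset P$.
* We have $U_j\not\subset N$, because $P$ contains elements of exponent exactly $j+1$ over $N$.

The chain $(U_j)$ stabilizes at a subspace $U\not\subset N$. By (F4), $U$ is defined over $\bigcap_jCN^{p^j}$.

This intersection is $C$. Indeed, an element $x$ of it has a $p^j$-th root in $HN$ for every $j$. Since $HN/H$ is finitely generated, (F1) rules out $x$ being transcendental over $H$. So $x\in H\cap N=C$.

Thus $U$ is spanned by elements of $W\cap P\subset H\cap P=C$. This contradicts $U\not\subset N$. ∎

The next lemma is essentially a lemma of Rovinsky [R, §2]. We include a short proof, which is the usual canonical-base argument from model theory.

**Lemma 3.2.** *Let $H_1,H_2\in\mathcal F$ be algebraically closed, and put $H_0=H_1\cap H_2$. Let $G$ be the group generated by $\operatorname{Aut}(\Omega/H_1)$ and $\operatorname{Aut}(\Omega/H_2)$. There is $\sigma\in G$ such that $\sigma H_1$ and $H_1$ are linearly disjoint over $H_0$.*

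*Proof.* Put $Q=H_1H_2$. Choose $\sigma\in G$ maximizing
$$d(\sigma)=\operatorname{trdeg}_Q(Q\cdot\sigma H_1),$$
which is bounded by $\operatorname{trdeg}_kH_1$. Put $J=\sigma H_1$. Then $J\supset H_0$.

Fix $i\in\{1,2\}$. Some $\tau\in\operatorname{Aut}(\Omega/H_i)$ maps a transcendence basis of $JH_i/H_i$ to a set algebraically independent over $Q$. Then
$$\operatorname{trdeg}_{H_i}JH_i=d(\tau\sigma)\le d(\sigma)=\operatorname{trdeg}_QJQ.$$
So $JH_i$ and $Q$ are free over $H_i$. By (F3) they are linearly disjoint over $H_i$.

Consequently, for any $x_1,\dots,x_m\in J$, the space
$$\Big\{\lambda\in Q^m:\sum\lambda_jx_j=0\Big\}$$
is defined over both $H_1$ and $H_2$. By (F4) it is defined over $H_0$. Hence $J$ and $Q$ are linearly disjoint over $H_0$. ∎

**Lemma 3.3.** *Let $L,H_1,H_2\in\mathcal F$, with $H_1$ and $H_2$ algebraically closed. If $L\preceq H_1$ and $L\preceq H_2$, then $L\preceq H_1\cap H_2$.*

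*Proof.* Use the notation of Lemma 3.2. By Lemma 3.1, $L\sim C_i$ for some $C_i\subset H_i$. If $\tau$ fixes $H_i$ pointwise, then
$$\tau L\sim\tau C_i=C_i\sim L.$$
Therefore $\tau L\sim L$ for every $\tau\in G$.

Take $\sigma$ as in Lemma 3.2, and put $P=C_1H_0\subset H_1$. Since $\sigma$ fixes $H_0$,
$$\sigma P\sim(\sigma L)H_0\sim LH_0\sim P.$$
So $P\cdot\sigma P=P(b)$ for a finite tuple $b$ in $\sigma P$.

The fields $\sigma P$ and $P$ are linearly disjoint over $H_0$. Hence $\sigma P$ and $P(b)$ are linearly disjoint over $H_0(b)$. As $\sigma P\subset P(b)$, it follows that $\sigma P=H_0(b)$. Thus $L\preceq P\sim\sigma P\preceq H_0$. ∎

**Proof of Theorem C.** Write $M=K(a)$ with $a$ finite, and let $\bar K\subset\Omega$ be the algebraic closure of $K$. Choose an algebraically closed $H_1\in\mathcal F$ inside $\bar K$ so large that:

* $H_1(a)$ contains a transcendence basis of $L/k$;
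* the ideal of relations of $a$ over $\bar K$ is generated by polynomials over $H_1$.

Then $\bar K$ and $H_1(a)$ are linearly disjoint over $H_1$. By (F3), $H_1(a)$ is algebraically closed in $\bar K(a)$, so it contains $L$. Thus $L\preceq H_1$.

Among the algebraically closed $H\in\mathcal F$ with $L\preceq H$, choose one of least transcendence degree. By Lemma 3.3, it is contained in all the others. In particular $H\subset\bar K$, and $H$ is stable under $\operatorname{Aut}(\Omega/L)$. Put $C=H\cap L$. Then
$$C\subset\bar K\cap L=K\cap L,$$
because $K$ is algebraically closed in $M$.

Every $h\in H$ is algebraic over $L$. Otherwise its orbit under $\operatorname{Aut}(\Omega/L)$ would contain an infinite algebraically independent subset of $H$. All roots of the minimal polynomial of $h$ over $L$ lie in $H$, so the coefficients of that polynomial lie in $C$. Thus
$$[C(h):C]=[L(h):L]<\infty\qquad(h\in H).\tag{3.2}$$

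By Lemma 3.1, $L\sim P$ for some $P\subset H$. Replacing $P$ by $PC\sim L$, we may assume $C\subset P$. The extension $LP/L$ is algebraic and finitely generated, so it has finite degree $d$. By (3.2), every element of $P$ has degree at most $d$ over $C$.

By the primitive element theorem, the separable closure $P_s$ of $C$ in $P$ is finite over $C$. In characteristic zero $P=P_s$. In characteristic $p$ we have $P\subset P_s^{1/p^d}$, which is finite over $P_s$ by (F2).

So $P/C$ is finite, and $L\preceq C$. Hence $L$ is finitely generated over $C$, and therefore over $L\cap K$. ∎

## 4. Generically finite embeddings

**Lemma 4.1.** *Let $k$ have finite imperfection, and let $A$ be geometrically integral with $\operatorname{Frac}A$ finitely generated over $k$. Let $L\subset F(A)$ be a subfield of finite transcendence degree over $k$, and suppose that every element of $F$ is algebraic over $L$. Then there is a subfield $F_0\subset F$ with*
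$$L\subset F_0(A),\qquad L\cap A_F\subset A_{F_0},\qquad[F_0L:L]<\infty.$$

*Proof.* By Theorem C, $L=C(f_1,\dots,f_m)$ with $C=L\cap F$. Write the $f_i$ as quotients of elements of $A_F$. Let $F_0$ be generated over $C$ by the finitely many coefficients that occur. Then $L\subset F_0(A)$. The extension $F_0L/L$ is generated by finitely many algebraic elements, so it is finite.

Let $f\in L\cap A_F$. Then $gf\in A_{F_0}$ for some nonzero $g\in A_{F_0}$. Expand $f\in F\otimes_{F_0}A_{F_0}$ using an $F_0$-basis of $F$ that contains $1$. Every component other than that of $1$ is annihilated by $g$, so it is zero. Hence $f\in A_{F_0}$. ∎

**Proof of Theorem B(4).** Apply Lemma 4.1 to the field $\pi(L)$ from §2.3, and replace $F$ by $F_0$. Properties (1) and (2) persist. So does (3), because $F$ and $F_0(A)$ are linearly disjoint over $F_0$. ∎

**Proof of Theorem A(3).** Take the embedding $\psi$ of Theorem A(2), and apply Lemma 4.1 to $L=\operatorname{Frac}\psi(R)\subset F(t)$. Then $\psi(R)\subset F_0[t]$, with the same degrees. Since $L\not\subset F_0$, the field $F_0(t)$ is finite over $F_0L$, which is finite over $L$. ∎

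## 5. Proof of Theorem D

### 5.1. The bound $|\bar k|$: proof of D(1)

We construct a ring for which every nonconstant embedding that does not raise degrees is induced by an *injective* map on coefficients. The construction is modelled on jumping lines of vector bundles. It uses the linearization trick of Higman and Valiant (see [V]).

**Lemma 5.1.** *Let $S$ be generated as a $k$-algebra by a $k$-subspace $W$ containing $1$. Then every $g\in S$ is the determinant of a square matrix with entries in $W$.*

*Proof.* Start with the matrix $(g)$, and write entries as sums of products of elements of $W$. Suppose that the $(i,j)$ entry is $h+\alpha\beta$, where $\alpha\in W$ and $\beta$ is a nonempty product of elements of $W$. Replace this entry by $h$. Add a last column with $\alpha$ in row $i$, a last row with $-\beta$ in column $j$, the entry $1$ in the new corner, and zeros elsewhere.

The determinant is unchanged, and the total number of multiplications in the entries drops by one. Repeat until none remain. ∎

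For a Laurent polynomial $\Phi=\sum\Phi_js^j$, or a matrix of Laurent polynomials, put $\Phi_+=\sum_{j\ge0}\Phi_js^j$. The degree of a Laurent polynomial is the largest exponent that occurs.

**Construction.** We define polynomial rings $S_0\subset S_1\subset\cdots$ over $k$, and subalgebras $R_i\subset S_i[s]$ whose coefficients generate $S_i$. Start with
$$S_0=k[u,u'],\qquad R_0=k[s,\,us+u'].$$
Obtain $S_{i+1}$ from $S_i$ by adjoining all the new indeterminates below. Obtain $R_{i+1}$ from $R_i$ by adjoining all the new elements below.

**(I)** For each $f\in R_i$ of degree $d\ge1$, with leading coefficient $\lambda_f$, take a new indeterminate $c_f$. The new element is
$$z_f=\lambda_fs+c_f.$$
Note that $\deg(f-s^{d-1}z_f)<d$.

**(II)** For each square matrix $\Phi$ over $R_i[s^{-1}]$ with $\det\Phi_{-1}\ne0$, and each integer $\nu\ge1$, take two columns $a,b$ of new indeterminates. The new elements are the entries of
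$$x_{\Phi,\nu}=as+b,\qquad y_{\Phi,\nu}=(\Phi x_{\Phi,\nu})_+=\Phi_+x_{\Phi,\nu}+\Phi_{-1}a.$$

Put $S=\bigcup S_i$, $R=\bigcup R_i$ and $K=\operatorname{Frac}S$. Then $|R|\le|\bar k|$.

Over the field $\operatorname{Frac}(S_i[s])$, each block of new elements arises from its block of new indeterminates by an invertible affine transformation. In case (II) the inverse is
$$a=\Phi_{-1}^{-1}(y-\Phi_+x),\qquad b=x-as.$$
So the new elements are algebraically independent over $S_i[s]\supset R_i[u]$. Since $u$ is transcendental over $R_0$, induction shows that $u$ is transcendental over $R$.

Now let $\psi:R\to F[t]$ be an embedding that does not raise degrees. Suppose, for a contradiction, that it is algebraic.

**Step 1: we may assume $\psi(s)=t$.** Suppose that $\psi(s)\in F$. If $\deg f=1$, then
$$\psi(f)^2=\psi(s)\psi(z_{f^2})+\psi(f^2-sz_{f^2})$$
has degree at most $1$, so $\psi(f)\in F$. By (I) and induction on the degree, $R$ is generated by elements of degree at most $1$. So $\psi(R)\subset F$, which is impossible for an algebraic embedding.

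Hence $\deg\psi(s)=1$. After an affine change of variable, $\psi(s)=t$. The extension of $\psi$ to $R[s^{-1}]\to F[t^{\pm1}]$ still does not raise degrees.

**Step 2: $\psi$ is induced by a homomorphism $\sigma:S\to F$, together with $s\mapsto t$.** Define $\sigma$ on $S_0$ by $\psi(us+u')=\sigma(u)t+\sigma(u')$. Suppose that $\sigma$ is defined on $S_i$ and induces $\psi$ on $R_i$.

In case (I), write $\psi(z_f)=\lambda't+c'$. Since $\psi(f)-t^{d-1}\psi(z_f)$ has degree less than $d$, we have $\lambda'=\sigma(\lambda_f)$. Put $\sigma(c_f)=c'$.

In case (II), define $\sigma(a)$ and $\sigma(b)$ by $\psi(x)=\sigma(a)t+\sigma(b)$. The entries of $\Phi x-y$ have negative degree, hence so do their images. Since $\psi(y)$ has polynomial entries,
$$\psi(y)=\big(\psi(\Phi)\psi(x)\big)_+.$$
This is the image of $y$ under $\sigma$ and $s\mapsto t$. So $\sigma$ extends to $S_{i+1}$ and induces $\psi$ on $R_{i+1}$.

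**Step 3: $\sigma$ is injective.** Suppose that $0\ne g\in S_i$ and $\sigma(g)=0$. The coefficients of $s^{-1}$ in elements of $R_i[s^{-1}]$ form a $k$-subspace of $S_i$. It contains every coefficient of every element of $R_i$. By Lemma 5.1, there is an $m\times m$ matrix $\Phi$ over $R_i[s^{-1}]$ with $\det\Phi_{-1}=g$.

Let $F_1\subset F$ be the field generated by the finitely many coefficients of $\psi(\Phi)$, and put $e=\operatorname{trdeg}_kF_1(t)<\infty$. Since $\sigma(\Phi_{-1})$ is singular, there is a nonzero row $\xi\in F_1^m$ with $\xi\,\sigma(\Phi_{-1})=0$. Thus, for every $\nu$,
$$\xi\big(\psi(y_{\Phi,\nu})-\psi(\Phi)_+\,\psi(x_{\Phi,\nu})\big)=0.$$
This is a nontrivial linear relation over $F_1(t)$.

Consider the $2mh$ entries of $x_{\Phi,\nu}$ and $y_{\Phi,\nu}$ for $1\le\nu\le h$. They are algebraically independent over $k$. Their images generate a field of transcendence degree at most $e+(2m-1)h$. For $h>e$ this contradicts the injectivity of $\psi$. So $\sigma$ is injective.

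It follows that $\psi$ extends to an embedding $S[s]\to F[t]$. Then $\sigma(u)$ is transcendental over $\psi(R)$, which is the desired contradiction.

Finally, $\operatorname{trdeg}_kR\le|R|\le|\bar k|$, and Theorem A(1) forces $\operatorname{trdeg}_kR=|\bar k|$. ∎

### 5.2. Countable transcendence degree: proof of D(2)

Let $K$ be algebraically closed of transcendence degree $\aleph_0$ over $k$.

**The basic step.** Suppose that $R\subset K_1[s]$, where $K_1\subset K$ has finite transcendence degree. Let $0\ne f\in R$, and let $\ell\ne\operatorname{char}k$ be an odd prime.

Choose $c,y_1,\dots,y_{\ell-1}\in K$ algebraically independent over $K_1$, and put $y_0=f/(y_1\cdots y_{\ell-1})\in K[s]$. Choose $c_m\in K$ with $c_0=c$ and $c_{m+1}^2=c_m$. Let $\gamma_0,\dots,\gamma_{\ell-1}$ be the distinct roots of $T^\ell-c$. The Vandermonde system
$$\sum_{j=0}^{\ell-1}x_j\gamma_h^j=y_h\qquad(0\le h<\ell)$$
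defines $x_0,\dots,x_{\ell-1}\in K[s]$. They satisfy $\mathcal N_c(x)=f$, where
$$\mathcal N_c(X)=\prod_h\sum_jX_j\gamma_h^j\ \in\ k[c][X_0,\dots,X_{\ell-1}]$$
is the norm form of $T^\ell-c$. Put
$$R'=R[c_0,c_1,c_2,\dots;\ x_0,\dots,x_{\ell-1}].$$
The coefficients of $R'$ again lie in a subfield of $K$ of finite transcendence degree. Let $L$ and $L'$ be the fraction fields of $R$ and $R'$. We claim:

$(*)$ *$L$ is algebraically closed in $L'$, and $c$ is not an $\ell$-th power in $L'$.*

Both assertions hold with $L^*=\bigcup_mL(c_m)$ in place of $L'$. Indeed, $c_m$ is transcendental over $L$, $c=c_m^{2^m}$, and $\ell$ is odd.

Over $\overline{L^*}$, a linear change of coordinates turns the hypersurface $\mathcal N_c(X)=f$ into $Y_0\cdots Y_{\ell-1}=f$. So it is geometrically integral of dimension $\ell-1$. The point $x$ is a generic point of it over $L^*$, since $y_1,\dots,y_{\ell-1}$ are algebraically independent over $L^*$. Hence $L^*$ is algebraically closed in $L'=L^*(x)$. This proves $(*)$.

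**Iteration.** Start from $k[s]$ and repeat the basic step countably many times. Each step adds countably many generators. We can therefore arrange that every pair $(f,\ell)$ is treated at some step, where $f$ is $s$ or a nonzero generator added along the way.

Let $R_\infty$ be the union and $L_\infty$ its fraction field. Its transcendence degree is $\aleph_0$. By $(*)$, the element $c$ attached to $(f,\ell)$ is not an $\ell$-th power in $L_\infty$. As $\ell$ is prime, $T^\ell-c$ is irreducible over $L_\infty$.

Suppose that $L_\infty\subset F(t)$ is an extension of finite degree $d$. Some generator $f$ is not in $F$. Write it as a quotient of coprime elements of $F[t]$. Choose an odd prime $\ell\ne\operatorname{char}k$ larger than $d$ and than the degrees of the numerator and denominator. Let $c$ and the $x_j$ be attached to $(f,\ell)$.

Since $c$ is a $2^m$-th power in $F(t)$ for every $m$, it lies in $F$. Since $\ell>d$, it has no $\ell$-th root in $F$. So $F'=F(c^{1/\ell})$ has degree $\ell$ over $F$, and $f=\mathcal N_c(x)$ is a norm from $F'(t)$ to $F(t)$.

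Let $P\in F[t]$ be an irreducible factor of the numerator or denominator of $f$. Its degree is prime to $\ell$, so it remains irreducible over $F'$. Hence the order at $P$ of every nonzero norm is divisible by $\ell$. But $0<|\operatorname{ord}_Pf|<\ell$, a contradiction. ∎

### 5.3. Infinite imperfection: proof of D(3)

Since $[k:k^p]=\infty$, there are $a_1,b_1,a_2,b_2,\ldots\in k^{1/p}$ with
$$[k(a_1,b_1,\dots,a_m,b_m):k]=p^{2m}\qquad\text{for all }m.$$
Let $K$ be the field they generate over $k$. Put
$$x_i=a_i+b_is,\qquad R=k[s,x_1,x_2,\dots],\qquad L=\operatorname{Frac}R.$$
Then $\operatorname{trdeg}_kR=1$.

The $2m$ elements $x_i,b_i$ with $i\le m$ each have degree at most $p$ over $k(s)$, and together they generate an extension of degree $p^{2m}$. So for every $m\ge j$, the elements $b_1,\dots,b_j$ generate an extension of degree $p^j$ of $k(s,x_1,\dots,x_m)$. Therefore $[L(b_1,\dots,b_j):L]=p^j$, and $[K(s):L]=\infty$.

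Let $\psi:L\to F(t)$ be any algebraic embedding. Then $F/k$ is algebraic, so we may regard both $F$ and $K$ as subfields of $\bar k$. The element $\rho=\psi(s)$ is transcendental over $\bar k$. By uniqueness of $p$-th roots,
$$\psi(x_i)=a_i+b_i\rho\qquad\text{in }\ \bar k(t)=\bar k\otimes_FF(t).$$
This element lies in $F(t)$, and $1,\rho$ are linearly independent over $F$. Hence $a_i,b_i\in F$.

So $F(t)\supset K(\rho)\supset\psi(L)$, and $[K(\rho):\psi(L)]=[K(s):L]=\infty$. ∎
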